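\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Stanley decompositions in codimension 4]{Stanley decompositions in codimension 4\\ and shellable spheres with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Gorenstein monomial ideal of codimension 4 is clean, and hence satisfies Stanley's conjecture. For this we show that all simplicial $d$-spheres with $d+5$ vertices and all simplicial $d$-balls with $d+4$ vertices are shellable, in every dimension $d$.
\end{abstract}

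\section*{Introduction}

Let $I$ be a monomial ideal in the polynomial ring $S=K[x_1,\ldots,x_n]$ over a field $K$. A \emph{Stanley decomposition} of $S/I$ writes the span of the monomials outside $I$ as a finite direct sum of spaces $uK[Z]$, with $u$ a monomial and $Z$ a set of variables. The \emph{Stanley depth} $\sdepth S/I$ is the largest $s$ for which this can be done with all $|Z|\geq s$. Stanley \cite{St} conjectured that $\sdepth S/I\geq\depth S/I$, and $I$ is called a \emph{Stanley ideal} when this inequality holds. Following Dress \cite{Dr}, $I$ is \emph{clean} if $S/I$ has a multigraded filtration whose factors are, up to shifts, of the form $S/P$ with $P$ a minimal prime of $I$. Clean ideals are Stanley ideals \cite[Theorem 6.5]{HePo}.

Duval, Goeckner, Klivans and Martin \cite{DGKM} disproved the conjecture with a Cohen--Macaulay ideal of codimension 12. So the problem is now to find out how far it remains true. Herzog, Soleyman Jahan and Yassemi \cite{HSY} had proved it for Cohen--Macaulay ideals of codimension 2 and for Gorenstein ideals of codimension 3. These are the cases covered by the classical structure theorems for ideals. In the Gorenstein case their proof rests on the explicit list of ideals due to Bruns and Herzog \cite{BrHe1}.

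In this paper we settle the next Gorenstein case. By Theorem \ref{main},
\begin{center}
\emph{every Gorenstein monomial ideal of codimension $4$ is clean.}
\end{center}
As a consequence the conjecture holds for all Gorenstein monomial ideals in at most eight variables, compared with five in \cite{HSY}.

The heart of the matter is a result on triangulations, Theorem \ref{shellable}: every $d$-sphere with at most $d+5$ vertices and every $d$-ball with at most $d+4$ vertices is shellable. Mani \cite{Ma} showed in 1972 that $d$-spheres with at most $d+4$ vertices are polytopal, and therefore shellable. Klee and Kleinschmidt \cite{KK} showed that these spheres, and the $d$-balls with at most $d+3$ vertices, are vertex decomposable. With one more vertex there are non-polytopal spheres \cite{GS} and balls which are not vertex decomposable \cite{Lu1}, and no enumeration of the spheres is available, see \cite{CJV}. In this range the PL type is known, by Bagchi and Datta \cite{BD}, but as far as we know shellability had been established only in low dimensions, see \cite{Lu2}.

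We describe the proof. In Section 1 we encode a sphere by the complements of its facets, which have four elements. The aim is to find a bistellar flip which removes one facet from the complement of a given vertex star. We show that if such flips exist for smaller spheres, then the given sphere can be flipped to the boundary of a simplex. In Section 2 we represent spheres by arrangements of discs on the $2$-sphere. Flips preserve representability, and a representation produces the flip we are looking for. Section 3 closes this induction and draws the consequences.

The arrangements generalize the hemispheres of a Gale diagram and the pseudohemispheres of Folkman and Lawrence \cite{FL}; the difference is that two boundary curves may cross many times. To deal with this we use the minimal lens argument from the proof of Steinitz's theorem, see \cite[Section 13.1]{Gr}. The work closest in spirit is that of Azaola and Santos \cite{AS}, who study flips in triangulations of $d+4$ points in $\mathbb R^d$ through topological Gale diagrams. They start from an oriented matroid, which an arbitrary sphere or ball does not provide.

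There is not much room for a further extension. Lutz found non-shellable $d$-balls with $d+6$ vertices \cite{Lu2} and non-shellable $d$-spheres with $d+10$ vertices \cite{Lu1}, for all $d\geq 3$. Cohen--Macaulay ideals of codimension 3 need not be clean, as the six-vertex projective plane shows in characteristic $\neq 2$. We do not decide whether they are all Stanley ideals.

\section{Spheres of codimension 4 and their flips}

We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. A simplicial complex $\Delta$ has a finite ground set $V$, and we allow elements of $V$ which are not vertices. It is a \emph{homology sphere} if it is pure and the link of each face, the empty one included, has the homology over $K$ of a sphere of the dimension of that link. By a \emph{sphere of codimension $4$} we mean a homology sphere whose facets have $|V|-4$ elements. Throughout this section $\Delta$ is such a sphere.

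The complement of a facet will be called a \emph{cofacet}. A set $W\subseteq V$ is \emph{dependent} if it contains a cofacet, that is, if $V\setminus W\in\Delta$; otherwise it is \emph{independent}. For dependent $W$ we put $\Delta^W=\lk_\Delta(V\setminus W)$. This is a sphere of codimension 4 on the ground set $W$, and its cofacets are the cofacets of $\Delta$ contained in $W$. Since $\Delta$ is not a cone, each element of $V$ lies in a cofacet.

A \emph{triple} is a $3$-subset $T$ of $V$. We set
\[
X(T)=\{x\in V\setminus T : T+x \text{ is a cofacet}\},\qquad R(T)=V\setminus (T\cup X(T)).
\]

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] Every $5$-subset of $V$ contains either no cofacet or exactly two.
\item[(b)] The only cofacets in $T\cup X(T)$ are the sets $T+x$ with $x\in X(T)$.
\item[(c)] The complement of a maximal independent set is independent.
\end{enumerate}
\end{Lemma}

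\begin{proof}
(a) If $W$ is a dependent $5$-set, then $\Delta^W$ consists of two points.

(b) We may assume $X(T)\neq\emptyset$. Let $W=T\cup X(T)$. By (a), a cofacet in $W$ which has three elements in common with some $T+x$ is of the form $T+y$. The assertion follows because $\Delta^W$ is connected in codimension one.

(c) Let $F$ be a maximal independent set. Then $V\setminus F$ is a minimal nonface, so the subcomplex induced on it is the boundary of a simplex and has nonzero reduced homology. By Alexander duality in $\Delta$, the subcomplex induced on $F$ has nonzero reduced cohomology. As $F\neq\emptyset$, it follows that $F\notin\Delta$.
\end{proof}

We call a triple $T$ \emph{free} if $X(T)\neq\emptyset$ and $T\cup R(T)$ is independent. Let $T$ be free, and write $X=X(T)$ and $R=R(T)$. Then $X$ is not a face of $\Delta$, and by Lemma \ref{basic}(b) the set $R$ is a face whose link is the boundary $\partial X$ of the simplex $X$.

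If $R=\emptyset$, then $\Delta=\partial X$, and we say that $\Delta$ is \emph{trivial}. If $R\neq\emptyset$, we can perform the bistellar move which replaces $R*\partial X$ by $\partial R*X$. We call it the \emph{flip at $T$}. Its effect is that
\[
\text{the cofacets } T+x\ (x\in X)\ \text{ are replaced by the cofacets } T+r\ (r\in R).
\]
The move does not change the underlying space, and being a homology sphere is a topological property \cite{Mu}. So the result is again a sphere of codimension 4 on $V$. The triple $T$ is free in it, and a second flip at $T$ restores $\Delta$.

We will eventually show that each such sphere has the following property.
\begin{equation}\tag{F}
\text{For every $v\in V$ there is a free triple $T$ with $v\in X(T)$.}
\end{equation}
This section supplies one half of the inductive step.

\begin{Proposition}\label{reduce}
Suppose that {\rm (F)} holds for all spheres of codimension $4$ whose ground set is smaller than $V$. Then $\Delta$ can be transformed into a trivial sphere by a sequence of flips.
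\end{Proposition}

Two lemmas are needed for the proof. A \emph{block} of a triple $T$ is an inclusion-minimal set $Z\subseteq R(T)$ such that $T\cup Z$ is dependent. Thus a triple with $X(T)\neq\emptyset$ is free if and only if it has no block.

\begin{Lemma}\label{block}
Let $T$ be a triple with $X(T)\neq\emptyset$, and let $Z$ be a block of $T$. Then $|Z|$ is $2$ or $3$.
\begin{enumerate}
\item[(a)] If $|Z|=3$, then $T\subseteq X(Z)$.
\item[(b)] If $|Z|=2$, then there is a triple $T'$ with $X(T')\supsetneq X(T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By minimality, every cofacet in $T\cup Z$ contains $Z$. Hence $|Z|\leq 4$, and $|Z|\geq 2$ because $Z\subseteq R(T)$. If $|Z|=4$ and $t\in T$, then $Z$ is the only cofacet in $Z+t$, against Lemma \ref{basic}(a). If $|Z|=3$, then $Z+t$ is a cofacet for some $t\in T$. For $t'\in T-t$ the second cofacet in $Z+t+t'$ must be $Z+t'$. This proves (a).

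Now let $Z=\{p,q\}$. We may write $T=\{a,b,c\}$ so that the two cofacets in $T\cup Z$ are $\{p,q,a,b\}$ and $\{p,q,a,c\}$. For $w\in X(T)$ the complex $\Sigma_w=\Delta^{T\cup Z+w}$ is a cycle. It contains the edges $pq$, $bw$ and $cw$. The rest of it consists of two disjoint paths from $\{p,q\}$ to $\{b,c\}$, each of which is either an edge or a path of length two through $a$.

It suffices to show that one of the edges $pb$, $pc$, $qb$, $qc$ lies in all the cycles $\Sigma_w$. Indeed, suppose that $pb$ does. Then $\{a,c,q,w\}$ is a cofacet for all $w\in X(T)$, so $T'=\{a,c,q\}$ satisfies $X(T')\supseteq X(T)+p$. The other three cases are symmetric.

Let $w\neq w'$ be elements of $X(T)$, and suppose that in $\Sigma_w$ the two paths join $p$ to $b$ and $q$ to $c$. The complex $\Delta^{T\cup Z+w+w'}$ is a triangulated $2$-sphere, in which $\Sigma_w$ is the link of $w'$ and $\Sigma_{w'}$ is the link of $w$. The edges $ww'$, $wp$ and $w'p$ form a simple closed curve $C$. The two open arcs of $\Sigma_w$ between $w$ and $p$ lie on different sides of $C$, so $C$ separates $b$ from $q$ and $c$. The two open arcs of $\Sigma_{w'}$ between $w'$ and $p$ also lie on different sides of $C$. Hence in $\Sigma_{w'}$ as well the paths join $p$ to $b$ and $q$ to $c$. Moreover, $a$ lies on only one side of $C$. So it cannot be on the path from $p$ to $b$ in one of the two cycles and on the path from $q$ to $c$ in the other.

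Since $w$ and $w'$ were arbitrary, either $pb$ or $qc$ is an edge of all the cycles.
\end{proof}

\begin{Lemma}\label{inner}
Let $\sigma$ and $\tau$ be triples with $\tau\subseteq X(\sigma)$, and let $w\in X(\tau)$. Then $w\in R(\sigma)$, and $w$ belongs to no block of $\sigma$.
\end{Lemma}

\begin{proof}
Suppose that $w\in\sigma$. For $t\in\tau$ the cofacet $\sigma+t$ does not contain $\tau$. So by Lemma \ref{basic}(b) there exists $x\in\sigma\setminus X(\tau)$. The set $\tau+w+x$ contains the cofacet $\tau+w$ and a second one, which must have the form $\{w,x,t,t'\}$ with $t,t'\in\tau$. Then $\sigma+t+t'$ contains the three cofacets $\sigma+t$, $\sigma+t'$ and $\{w,x,t,t'\}$, which is impossible. Hence $w\notin\sigma$.

Let $F$ be a maximal independent set containing $\sigma$. It is disjoint from $X(\sigma)$, so $\tau\subseteq V\setminus F$. Since $V\setminus F$ is independent by Lemma \ref{basic}(c), we get $w\in F$. Thus every independent set containing $\sigma$ stays independent when $w$ is added, and both assertions follow.
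\end{proof}

\begin{proof}[Proof of Proposition \ref{reduce}]
Fix distinct elements $v,z\in V$. Let $k$ be the number of cofacets containing $v$, and $m$ the number of those which contain $v$ but not $z$. We use induction on the pair $(m,k)$, ordered lexicographically.

Suppose first that there is a free triple $T$ with $v\in X(T)$. Then either $\Delta$ is trivial, or the flip at $T$ lowers $k$ and does not raise $m$. So we assume that there is no such triple, and we will find a sequence of flips which lowers $m$.

\medskip\noindent
\emph{Step 1.} There is a partition $V=W\sqcup N\sqcup\{z\}$ such that $W$ is independent, $v\in N$, and $N\subseteq X(T)$ for some triple $T$. Indeed, if $V-z$ is independent, take $N=\{v\}$. Otherwise property (F) for $\Delta^{V-z}$ gives a triple $T$ which is free in that sphere and has $v\in X(T)$, and we take $N=X(T)-z$.

Among the triples $\tau$ with $X(\tau)\supseteq N$ choose one for which $X(\tau)$ is maximal. By Lemma \ref{block}(b) it has no block of size 2. It is not free, so it has a block $Z$ of size 3. The three cofacets $Z+t$, $t\in\tau$, lie in $W+z$, and so all of them contain $z$. Hence $z\in Z$, and we have
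\begin{equation}\label{inv}
W \text{ is independent},\quad \tau\subseteq W,\quad X(\tau)=N,\quad \tau \text{ has no block of size } 2 .
\end{equation}

\medskip\noindent
\emph{Step 2.} We claim that whenever (\ref{inv}) holds and $\tau$ is not free, there is a flip which preserves (\ref{inv}), leaves $m$ unchanged and raises $k$.

By Lemma \ref{block}(a) there are triples $\sigma$ with $X(\sigma)\supseteq\tau$. Choose one for which $X(\sigma)$ is maximal. By Lemma \ref{inner} we have $N\subseteq R(\sigma)$. For $t\in\tau$ the cofacet $\sigma+t$ therefore lies in $W+z$, and so $z\in\sigma$.

Suppose that $\sigma$ has a block $Z'$. Then $Z'\subseteq W$ by Lemma \ref{inner}, and $|Z'|=3$ by Lemma \ref{block}(b). For $s\in\sigma-z$, Lemma \ref{block}(a) shows that $Z'+s$ is a cofacet inside $W$, a contradiction. Thus $\sigma$ is free.

Now flip at $\sigma$. All cofacets which are removed or added contain $z$, so $W$ stays independent and $m$ does not change. Each of them contains at most one element of $\tau$. The set $X(\tau)$ and the blocks of size 2 of $\tau$ are determined by the cofacets with at least two elements in $\tau$, so (\ref{inv}) is preserved. Finally $k$ increases by one, because $v\in R(\sigma)$. This proves the claim.

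\medskip\noindent
\emph{Step 3.} As $k$ is bounded, $\tau$ becomes free after finitely many such flips. We have $z\in R(\tau)$, so we can flip at $\tau$. This removes the cofacet $\tau+v$, which does not contain $z$, and adds no cofacet containing $v$. Hence it lowers $m$.
\end{proof}

\section{Arrangements of discs}

All subsets of the $2$-sphere $\mathbb S^2$ considered below are compact polyhedra, or are obtained from such by taking complements and components. \emph{Acyclic} means nonempty with vanishing reduced homology.

An \emph{arrangement} on $V$, where $|V|\geq4$, is a family $(D_x)_{x\in V}$ of closed discs in $\mathbb S^2$ whose boundary curves $C_x$ are in general position. This means that two curves meet in finitely many points and cross at each of them, and that no point lies on three curves. Let $E_x$ be the closure of $\mathbb S^2\setminus D_x$, and put
\[
D_W=\bigcap_{x\in W}D_x,\qquad E_W=\bigcap_{x\in W}E_x .
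\]
The closures of the components of $\mathbb S^2\setminus\bigcup_x C_x$ are the \emph{cells}. The \emph{label} of a cell is the set of all $x$ such that $D_x$ contains it. By general position, $D_W$ is the union of the cells whose label contains $W$, and $E_W$ is the union of the cells whose label is disjoint from $W$.

An arrangement \emph{represents} a sphere $\Delta$ of codimension 4 if $D_W$ is acyclic for all independent $W\neq\emptyset$ and empty for all dependent $W$. The two results of this section are the following.

\begin{Proposition}\label{free}
A representable sphere has property {\rm (F)}.
\end{Proposition}

\begin{Proposition}\label{flip}
Trivial spheres are representable, and a flip of a representable sphere is representable.
\end{Proposition}

We begin with a criterion, which is a form of the topological Helly theorem.

\begin{Lemma}\label{criterion}
An arrangement represents $\Delta$ if and only if
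\begin{enumerate}
\item[(i)] $D_x\cap D_y$ is connected for all $x,y$;
\item[(ii)] $D_T$ and $E_T$ are nonempty for all triples $T$;
\item[(iii)] the $4$-sets $Q$ with $D_Q=\emptyset$ are the cofacets of $\Delta$.
\end{enumerate}
In this case the arrangement $(E_x)_{x\in V}$ represents $\Delta$ too.
\end{Lemma}

\begin{proof}
Let $|W|\geq2$ and $U_W=\bigcup_{x\in W}D_x$. If $D_{W'}$ is acyclic for all $\emptyset\neq W'\subsetneq W$, then repeated use of the Mayer--Vietoris sequence gives
\begin{equation}\label{mv}
\widetilde H_i(D_W)\cong\widetilde H_{i+|W|-1}(U_W)\qquad\text{for all } i\geq-1 .
\end{equation}
Here $\widetilde H_j(U_W)=0$ for $j\geq3$, and $\widetilde H_2(U_W)\neq0$ if and only if $U_W=\mathbb S^2$, that is, $E_W=\emptyset$.

If the arrangement represents $\Delta$, then $U_T$ is acyclic for each triple $T$ by (\ref{mv}), and (i)--(iii) follow. Conversely, assume (i)--(iii). Then (\ref{mv}) shows in turn that $D_W$ is acyclic for $|W|=2$ and for $|W|=3$. For $|W|=4$ it shows that $D_W$ is acyclic if $E_W\neq\emptyset$ and empty if $E_W=\emptyset$. By induction it shows that $D_W$ is acyclic for all larger independent $W$. So the arrangement represents $\Delta$.

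We have also seen that (iii) holds for the discs $E_x$. Finally $D_x\cup D_y$ is acyclic, so its complement is connected, which gives (i) for these discs.
\end{proof}

We will modify arrangements in two ways.

The first is \emph{thickening}. Suppose that we enlarge some of the discs to polyhedra, in such a way that all intersections are still acyclic or empty as required by $\Delta$. Then we can restore general position by replacing the enlarged sets by thin regular neighborhoods. To be precise, triangulate $\mathbb S^2$ so that all the sets are full subcomplexes. Let $f_x$ be the simplexwise linear function which is $1$ at the vertices of the set with index $x$ and $0$ at all other vertices. Replace each enlarged set by $\{f_x\geq 1-\varepsilon_x\}$, with small generic $\varepsilon_x>0$. These sets are discs, and every new intersection deformation retracts onto the old one.

The second concerns a \emph{triangle}, by which we mean a cell bounded by three arcs, one on each curve $C_t$ for $t$ in some triple $T$. We \emph{reverse} the triangle by pushing one of these curves across the opposite corner. This preserves the number of crossings. It also preserves (i), since each pair of curves changes only by an isotopy. If the triangle has label $\ell$, then the new triangle has label $\ell\mathbin{\triangle}T$, the symmetric difference. All other cells persist with their labels, and the six cells around the triangle have the labels $\ell\mathbin{\triangle}A$ with $\emptyset\neq A\subsetneq T$.

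\begin{Lemma}\label{reverse}
Suppose that an arrangement represents $\Delta$. If $\ell\cap T$ is neither $\emptyset$ nor $T$, then it still represents $\Delta$ after the triangle is reversed.
\end{Lemma}

\begin{proof}
Each of the labels $\ell$ and $\ell\mathbin{\triangle}T$ is contained in one of the six surrounding labels, and contains one of them. So the reversal does not change which of the sets $D_W$ and $E_W$ are empty, and Lemma \ref{criterion} applies.
\end{proof}

Consider an arrangement representing $\Delta$, and suppose that $C_x$ and $C_y$ cross. The arcs of $C_y$ in $D_x$ cut $D_x$ into discs, and exactly one of these lies in $D_y$. We call the others the \emph{digons of $(x,y)$}. They are pairwise disjoint, and each is bounded by one arc of $C_x$ and one arc of $C_y$. Their number is half the number of crossings of $C_x$ and $C_y$. They are also the digons of $(y,x)$ in the arrangement of the discs $E_x$.

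If $x$ and $y$ lie in a common cofacet $Q$, then $C_x$ and $C_y$ do cross. Otherwise one of $D_x$, $D_y$ would contain the other by (ii), and $D_Q$ would be an intersection of three discs.

An arrangement representing $\Delta$ is called \emph{minimal} if it has the least possible number of crossings.

\begin{Lemma}\label{digon}
In a minimal arrangement, each digon of $(x,y)$ contains the set $D_{\{x,p,q\}}$ for some cofacet $\{x,y,p,q\}$.
\end{Lemma}

\begin{proof}
Suppose that the digon $L$, with sides $\alpha\subset C_x$ and $\beta\subset C_y$, contains no such set. We first show that replacing $D_y$ by $D_y\cup L$ leaves all intersections acyclic or empty as before.

Let $y\in W$, and put $Y=D_{(W-y)+x}$. The new intersection is $D_W\cup(Y\cap L)$. We may assume that $Y\cap L\neq\emptyset$, so that $(W-y)+x$ is independent.

Suppose that $W+x$ is dependent. Every cofacet in it contains $y$, and by Lemma \ref{basic}(a) one of them also contains $x$; call it $\{x,y,p,q\}$. The set $D_{\{x,p,q\}}$ is connected, misses $D_y$ and contains $Y$. So it lies in $L$, contrary to our assumption.

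Hence $W+x$ is independent, and $Y$, $Y\cap D_y$ and $D_W$ are acyclic. By excision,
\[
0=H_*(Y,Y\cap D_y)=\bigoplus_{L'}H_*(Y\cap L',\,Y\cap L'\cap D_y),
\]
where $L'$ runs over the digons of $(x,y)$. The summand for $L$ is isomorphic to $H_*(D_W\cup(Y\cap L),D_W)$. So the new intersection is acyclic, as claimed.

After thickening we obtain an arrangement which represents $\Delta$. By (ii), applied to this new arrangement, no set $E_{\{y,p,q\}}$ of the old one is contained in $L$. The argument just given therefore applies to the discs $E_x$ as well. Thus we may instead replace $E_x$ by a thickening of $E_x\cup L$.

Let $a$ and $b$ be the numbers of crossings in the interior of $\alpha$ and of $\beta$. The first operation changes the total number of crossings by $a-b-2$, and the second by $b-a-2$. One of these numbers is negative, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
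Let $v\in V$. Since $v$ lies in a cofacet, $C_v$ crosses some other curve. So in every arrangement representing $\Delta$ there are digons contained in $D_v$. Choose a minimal arrangement together with a digon $L\subseteq D_v$, so that $L$ consists of as few cells as possible. Say $L$ is a digon of $(x,u)$, with sides $\alpha\subset C_x$ and $\beta\subset C_u$. Note that $u\neq v$.

The interior of $L$ misses $D_u$ and $E_x$. By (ii) and general position, every set $D_y\cap D_{y'}$ meets the interior of $D_u$, and every set $E_y\cap E_{y'}$ meets the interior of $E_x$. Hence none of these sets lies in $L$. In particular no curve $C_y$ lies in the interior of $L$.

We claim that no disc properly contained in $L$ is bounded by an arc of one curve $C_y$ and an arc of another curve $C_{y'}$. Otherwise take an inclusion-minimal such disc for the pair $y,y'$. Its interior misses both curves, since an arc of either curve inside it would cut off a smaller disc of the same kind. So it is $D_y\cap D_{y'}$, or $E_y\cap E_{y'}$, or a digon. We have excluded the first two possibilities, and the third contradicts the choice of $L$.

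Call the components of the sets $C_y\cap L$, $y\neq x,u$, \emph{chords}. By the claim, each chord runs from $\beta$ to $\alpha$, and two chords cross at most once.

Some two chords must cross. For otherwise every cell in $L$ meets $\beta$, whereas by Lemma \ref{digon} the digon $L$ contains a nonempty union of cells $D_{\{x,p,q\}}$ which is disjoint from $D_u$.

Next we find a triangle in $L$ with one side on $\beta$. Follow a chord $\gamma$ from $\beta$ to its first crossing, say with $\gamma'$. Then $\beta$, $\gamma$ and $\gamma'$ bound a disc. Choose $\gamma$ so that this disc has as few cells as possible. A chord entering the disc cannot cross its side on $\gamma$, so it starts on its base and leaves through $\gamma'$. If there were such a chord, then the first crossing on $\gamma'$ would give a smaller disc of the same kind. Hence the disc is a triangle $\Theta$. Let $T=\{u,y,y'\}$ be the corresponding triple and $\ell$ the label of $\Theta$. We have $u\notin\ell$.

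Suppose that $\ell\cap T\neq\emptyset$. Then we reverse $\Theta$ by pushing $C_u$ into $L$. By Lemma \ref{reverse} the result is again a minimal arrangement representing $\Delta$. It has a digon inside $D_v$ with fewer cells than $L$, a contradiction.

Therefore $\ell\cap T=\emptyset$. Then $\Theta$ is a component of the connected set $E_T$, so $\Theta=E_T$. No curve $C_w$ with $w\notin T$ meets $\Theta$. Hence $E_{T+w}$ is empty precisely when $w\in\ell$, and Lemma \ref{criterion} gives $X(T)=\ell$. The set $E_{V\setminus\ell}$ contains $\Theta$, so $V\setminus X(T)$ is independent. Finally $v\in\ell$, because $\Theta\subset L\subseteq D_v$. Thus $T$ is a free triple with $v\in X(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flip}]
A trivial sphere has cofacets $T+x$, $x\in V\setminus T$, for some triple $T=\{t_1,t_2,t_3\}$. Take for $\mathbb S^2$ the surface $|\xi_1|+|\xi_2|+|\xi_3|=1$ in $\mathbb R^3$. Put $D_{t_i}=\{\xi_i\geq0\}$, and $D_x=\{\xi_1+\xi_2+\xi_3\leq\varepsilon_x\}$ for $x\notin T$, with distinct $\varepsilon_x\in(0,1)$. Any two of these discs are nested or have boundaries crossing twice, which gives (i). The sets $D_T$ and $E_T$ are opposite faces of the octahedron, and $D_T$ misses $D_x$ for $x\notin T$. If $t_j\notin W$, then $-e_j\in D_W$ and $e_j\in E_W$, where $e_j$ is the unit vector. So (ii) and (iii) hold.

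Now let $\Delta$ be represented by a minimal arrangement. Let $T=\{a,b,c\}$ be a free triple with $X=X(T)$ and $R=R(T)\neq\emptyset$.

\medskip\noindent
\emph{Step 1. Any two of the curves $C_a,C_b,C_c$ cross exactly twice.}

We show that there is only one digon of $(a,b)$. For $p\in X$ the set $D_{\{a,c,p\}}$ is connected and misses $D_b$, so it lies in a digon of $(a,b)$. This digon does not depend on $p$, because for $p,p'\in X$ the set $\{a,c,p,p'\}$ is independent by Lemma \ref{basic}(b). Call it $L$.

By Lemma \ref{digon}, an arbitrary digon of $(a,b)$ contains $D_{\{a,p,q\}}$ for some cofacet $\{a,b,p,q\}$. Since $T\cup R$ is independent, we may assume $p\in X$. If $q=c$, the digon is $L$. If $q\neq c$, then $T+p$ and $\{a,b,p,q\}$ are the two cofacets in $T+p+q$, so $\{a,c,p,q\}$ is independent. Hence $D_{\{a,p,q\}}$ meets $D_{\{a,c,p\}}$, and again the digon is $L$.

\medskip\noindent
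\emph{Step 2. Each of the discs $D_T$ and $E_T$ is bounded by three arcs, one on each of $C_a,C_b,C_c$.}

For $p\in X$ the disc $D_b\cap D_c$ meets $D_p$, but $D_T$ does not. So $D_T$ is a nonempty proper subset of $D_b\cap D_c$, and $C_a$ passes through $D_b\cap D_c$. Likewise it passes through $E_b\cap E_c$. By Step 1, the curves $C_b$ and $C_c$ cut $C_a$ into four arcs. Consecutive arcs lie on different sides of exactly one of these two curves. It follows that exactly one arc lies in $D_b\cap D_c$, and exactly one in $E_b\cap E_c$. The same holds for $C_b$ and $C_c$.

\medskip\noindent
\emph{Step 3. We can make $D_T$ and $E_T$ into triangles, with labels $T\cup R$ and $X$.}

Replace $D_r$ by $D_r\cup D_T$ for all $r\in R$. If $W$ meets $X$, or is disjoint from $R$, then $D_W$ does not change. For all other $W$ we have $W\subseteq T\cup R$, and the new intersection is $D_W\cup D_T$. This is acyclic, since $D_W$, $D_T$ and their intersection $D_{W\cup T}$ are acyclic. After thickening, the arrangement represents $\Delta$. Now $D_T$ lies in the interior of $D_r$ for all $r\in R$, and it misses $D_p$ for all $p\in X$. So it is a triangle with label $T\cup R$.

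Next apply the same operation to the complementary discs: replace $E_r$ by a thickening of $E_r\cup E_T$ for all $r\in R$. This makes $E_T$ a triangle with label $X$. It does not affect $D_T$, because for $p\in X$ we have $E_T\subset D_p$ and $D_T\cap D_p=\emptyset$.

\medskip\noindent
\emph{Step 4.} We reverse both triangles. Their labels $T\cup R$ and $X$ become $R$ and $T\cup X$. The surrounding labels $R\cup A$ and $X\cup A$, with $\emptyset\neq A\subsetneq T$, occur both before and after. So if $W\not\supseteq T$, the emptiness of $D_W$ and of $E_W$ is not affected. If $W\supseteq T$, then each of these sets is now nonempty if and only if $W\subseteq T\cup X$. Hence (i) and (ii) hold, and the $4$-sets $Q$ with $D_Q=\emptyset$ are the cofacets of the flipped sphere. By Lemma \ref{criterion} the new arrangement represents it.
\end{proof}

\section{Shellability and Stanley decompositions}

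The results of the previous two sections fit together into an induction.

\begin{Theorem}\label{structure}
Every sphere of codimension $4$ can be flipped to a trivial sphere, is represented by an arrangement of discs, and has property {\rm (F)}.
\end{Theorem}

\begin{proof}
We use induction on the size of the ground set. If (F) holds for all smaller ground sets, then Proposition \ref{reduce} gives the first assertion. Since flips are reversible, Proposition \ref{flip} gives the second. Proposition \ref{free} then gives the third.
\end{proof}

Recall that an order $F_1,\ldots,F_s$ of the facets of a pure complex is a \emph{shelling} if, for each $i$, the faces of $F_i$ not contained in an earlier facet have a unique minimal element.

\begin{Theorem}\label{shellable}
\begin{enumerate}
\item[(a)] Every $d$-dimensional homology sphere over $K$ with at most $d+5$ vertices is shellable. In particular this holds for triangulated $d$-spheres.
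\item[(b)] Every triangulated $d$-ball with at most $d+4$ vertices is shellable.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Delta$ be a sphere of codimension 4 on $V$, let $v\in V$, and let $B$ be the complex generated by the facets which do not contain $v$. We show that $B$ is shellable, by induction on its number of facets.

We may assume that $B$ has at least two facets. By Theorem \ref{structure} there is a free triple $T$ with $v\in X(T)$. The set $R=R(T)$ is nonempty, for otherwise $T+v$ would be the only cofacet containing $v$. Let $F=V\setminus(T+v)$. After the flip at $T$, the facets not containing $v$ are exactly the facets of $B$ other than $F$. So these admit a shelling, and we claim that $F$ can be appended to it.

By Lemma \ref{basic}(b), the facets of $\Delta$ containing $R$ are the complements of the sets $T+x$ with $x\in X(T)$. Among these only $F$ belongs to $B$. On the other hand, let $r\in R$. The second cofacet in $T+v+r$ is not $T+r$, so it contains $v$. Hence $F-r$ lies in another facet of $B$. Thus $R$ is the unique minimal new face of $F$, which proves the claim.

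(a) By adding elements to the ground set we may assume that $\Delta$ has codimension 4. Let $v$ be a vertex. By induction on the dimension, $\lk_\Delta(v)$ has a shelling $G_1,\ldots,G_s$. Each $G_i$ lies in a facet of $B$, because each face of codimension one lies in two facets of $\Delta$. Therefore a shelling of $B$ followed by $G_1+v,\ldots,G_s+v$ is a shelling of $\Delta$.

(b) Given a ball $B$, take a new vertex $v$ and put $\Delta=B\cup(v*\partial B)$. This is a $d$-sphere with at most $d+5$ vertices, and its facets not containing $v$ are those of $B$. After enlarging the ground set if necessary, the first part of the proof applies.
\end{proof}

Part (b) covers, for example, all triangulations of a set of $d+4$ points spanning $\mathbb R^d$, whether regular or not.

We come to monomial ideals. The Stanley--Reisner ring of a complex is Gorenstein if and only if the complex is the join of a simplex, possibly empty, with a homology sphere \cite[Theorem 5.6.1]{BrHe}. The ground set of that sphere consists of the variables which occur in the minimal generators. The next lemma, which is probably known, reduces everything to the squarefree case.

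\begin{Lemma}\label{radical}
Let $I\subset S$ be a Gorenstein monomial ideal. Then there are positive integers $e_1,\ldots,e_n$ such that $I=\varphi(\sqrt I)S$, where $\varphi(x_i)=x_i^{e_i}$. The ideal $\sqrt I$ is Gorenstein.
\end{Lemma}

\begin{proof}
The polarization of $I$ has the same Betti numbers as $I$, so it is Gorenstein. Let $\Delta$ be the associated homology sphere. Suppose that $x_i$ occurs in a minimal generator of $I$ with exponent $j\geq2$. Let $u$ and $w$ be the first and the $j$th variable replacing $x_i$ in the polarization. Every minimal nonface of $\Delta$ containing $w$ contains $u$. Hence every facet contains $u$ or $w$, since otherwise $w$ could be added to it.

If a facet $F$ contains $u$ but not $w$, then the second facet containing $F-u$ must be $F-u+w$. The same holds with $u$ and $w$ exchanged. So the transposition of $u$ and $w$ is an automorphism of $\Delta$, and every minimal nonface containing $u$ contains $w$.

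This means that $x_i$ has the same exponent $e_i$ in all minimal generators which it divides. We put $e_i=1$ if there are none. Then $I=\varphi(\sqrt I)S$. As $\varphi$ is flat, $\sqrt I$ has the same total Betti numbers as $I$, and so it is Gorenstein.
\end{proof}

\begin{Theorem}\label{main}
Let $I\subset S$ be a Gorenstein monomial ideal of codimension at most $4$. Then $I$ is clean. In particular, $\sdepth S/I=\depth S/I$.
\end{Theorem}

\begin{proof}
By Lemma \ref{radical}, $\sqrt I$ is the Stanley--Reisner ideal of the join of a simplex with a homology sphere of codimension at most 4. This complex is shellable by Theorem \ref{shellable}(a). By the theorem of Dress \cite{Dr}, the Stanley--Reisner ideal of a shellable complex is clean. By \cite[Proposition 2.3]{HSY}, a clean ideal stays clean when the variables are replaced by a regular sequence of monomials. Hence $I=\varphi(\sqrt I)S$ is clean, and so it is a Stanley ideal. Equality holds because $\sdepth S/I\leq\dim S/I=\depth S/I$.
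\end{proof}

\begin{Corollary}
Every Gorenstein monomial ideal in at most eight variables is clean, and hence is a Stanley ideal.
\end{Corollary}

\begin{proof}
By Theorem \ref{main} we may assume that the codimension is at least 5, so that $\dim S/I\leq3$. Then the homology sphere associated with $\sqrt I$ has dimension at most 2, and is therefore shellable. Now argue as in the proof of Theorem \ref{main}.
\end{proof}

We end with an example which shows that free triples can be scarce. One might hope to prove (F) by sweeping a chosen curve $C_u$ across the arrangement, as one does for pseudolines. That would give a free triple containing $u$. Such a triple need not exist, and this is why the curve $C_u$ in the proof of Proposition \ref{free} had to be found by means of a minimal digon.

\begin{Example}
Let $B$ be the $3$-dimensional complex with facets
\[
2345,\ 2356,\ 3456,\ 1234,\ 1245,\ 1256,\ 4567,\ 1567,\ 1267,\ 1237 .
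\]
This order is a shelling, and $B$ is a ball. The sphere $\Delta=B\cup(8*\partial B)$ has codimension 4, and its cofacets are
\begin{gather*}
1278,\ 1478,\ 1678,\ 3478,\ 3678,\ 5678,\ 1238,\ 2348,\ 3458,\ 4568,\\
1257,\ 1457,\ 2367,\ 2567,\ 1235,\ 1236,\ 1345,\ 1456,\ 2346,\ 2456 .
\end{gather*}
There are ten triples $T$ with $8\in X(T)$, and six of them contain $7$. The triples $123$ and $456$ are free, with $X(123)=\{5,6,8\}$ and $X(456)=\{1,2,8\}$. For each of the other eight, the set $T\cup R(T)$ contains one of the cofacets $1257$, $1457$, $2367$. So no free triple $T$ with $8\in X(T)$ contains $7$.
\end{Example}

\end{document}
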